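# Periods, ε-constants and equivariant Arakelov Euler characteristics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a regular scheme, projective and flat over $\mathrm{Spec}(\mathbf Z)$ of pure relative dimension $d$. Let a finite group $G$ act tamely on $X$, so that the inertia group of each closed point has order prime to its residue characteristic. Put $Y=X/G$. Each character $\chi$ of $G$ has an L-function, and the constant $\varepsilon(\chi)=\varepsilon_\infty(\chi)\varepsilon_f(\chi)$ in its conjectural functional equation is defined unconditionally.

Chinburg, Pappas and Taylor [CPT] use Quillen metrics to attach to the de Rham complex of $X$ a class $\mathfrak d$ in an arithmetic classgroup $A(\mathbf Z[G])$. Their main result, Theorem 8.3, recovers $\varepsilon(\psi)$ for *symplectic* $\psi$ from $\mathfrak d$ and a ramification class $\mathrm{AR}(X)$. It assumes that $Y$ is regular and that the fibres have strict normal crossings, with multiplicities prime to the residue characteristic.

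In this article we treat all characters, and we assume nothing about $Y$, the fibres or the branch locus. For a general character, $\varepsilon_f(\chi)$ has a complex argument as well as an absolute value. To capture it, we replace the Quillen metric by the period isomorphism with integral Betti cohomology. This gives a class $\mathfrak p$ in a group $A_{\mathbf C}(\mathbf Z[G])\cong K_0(\mathbf Z[G],\mathbf C)$ whose image in $A(\mathbf Z[G])$ is $\mathfrak d$. Classes in both groups are written as pairs of character functions.

Let $e$ be the Euler characteristic of $Y(\mathbf C)$ and put $\mu(\chi)=(2\pi i)^{de\chi(1)/2}$. For irreducible $\chi$, let $w(\chi)$ be the sign of $\varepsilon(\chi)$ if $\chi$ is symplectic, and $1$ otherwise.

**Theorem** (see 6.4 and 6.5). *In $A_{\mathbf C}(\mathbf Z[G])$ we have*
$$\mathfrak p=\mathrm{AR}(X)\cdot[\,w,\ w\mu\varepsilon_f\,].$$
*The class $\mathfrak p\cdot \mathrm{AR}(X)^{-1}$ determines $w$. It also determines the function $\varepsilon_f$ on all characters, up to a single factor $\mathrm{Det}(\pm g)$ with $g\in G$.*

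This ambiguity is unavoidable, since $[1,\mathrm{Det}(\pm g)]=1$. Taking absolute values computes the whole Arakelov class.

**Theorem** (see 6.6). *In $A(\mathbf Z[G])$ we have $\mathfrak d=\mathrm{AR}(X)\cdot[w,|\varepsilon|]$. In particular, Theorem 8.3 of [CPT] holds for every tame action on a regular $X$.*

One would like to remove tameness as well, but this is impossible. In 6.D we give two wildly ramified fields with the same metrised Galois module and opposite symplectic ε-constants.

For $d=0$ these theorems come from the work of Fröhlich [F], Taylor [T1] and Cassou-Noguès–Taylor [CNT]; versions in relative K-theory are in [BB], [AB] and [BBH]. For $d>0$, the image of $\mathfrak d$ in the ordinary classgroup was found in [CEPT] and [CPT1] under the above fibral hypotheses. Those papers rely on Saito's formula [S1], which needs normal crossings. The idea of reducing to rings of integers along a cycle representing the top Chern class is theirs.

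For trivial $G$, the formula for $\mathfrak d$ is a form of Bloch's conductor formula; see [CPT2] and [FM]. Bloch's formula was proved by Kato–Saito [KS] for normal crossings and by Beraldo–Pippi [BP] in general. We use it only to evaluate one positive scalar, which does not affect characters of degree zero.

Two further ingredients are needed. The first is an exact formula for determinants of periods with $\mathbf Z[G]$-coefficients; Saito–Terasoma [ST] determine these only modulo the fields of definition. The second is a fixed point formula for the $p$-adic valuations of local ε-constants, which allows wild monodromy and needs no resolution of singularities. Its proof extends Vidal's vanishing theorem for traces [V] to traces weighted by Frobenius slopes.

Section 2 contains definitions and background. Periods are treated in Section 3 and slopes in Section 4. Section 5 deals with local constants, and Section 6 proves the theorems.

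## 2. Preliminary results

### 2.A. Period classes

The group $G$ acts on schemes on the right, and on functions and cohomology on the left. We write $R_G$ for the virtual characters, $R_G^s$ for the symplectic ones, and $J_f$ for the finite ideles of $\overline{\mathbf Q}\subset\mathbf C$. Put
$$A_{\mathbf C}(\mathbf Z[G])=\frac{\mathrm{Hom}_{\rm Gal}(R_G,J_f)\times \mathrm{Hom}(R_G,\mathbf C^\times)}{(\mathrm{Det}(\widehat{\mathbf Z}[G]^\times)\times1)\cdot \mathrm{Det}(\mathbf Q[G]^\times)},$$
where the last group is embedded diagonally. By the Hasse–Schilling theorem, it consists of the Galois equivariant functions which are positive on $R_G^s$. Replacing $\mathbf C^\times$ by $\mathbf R_{>0}$ gives $A(\mathbf Z[G])$.

For a character function $\eta$, put $\tilde\eta(\chi)=\eta(\chi-\chi(1)1_G)$. This operation preserves the groups of determinants, so it acts on classes.

Let $V_\chi$ be a representation with irreducible character $\chi$. For a complex $M$ of $\mathbf C[G]$-modules put $\det_\chi M=\det\mathrm{Hom}_G(V_\chi,M)$. A *frame* of $M$ is a family $\alpha$ of bases $\alpha_\chi$ of these lines. We fix a frame of $\mathbf C[G]$. Then $\mathbf C[G]$-bases of the terms of a complex determine a frame.

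Let $M$ be a perfect $\mathbf Z[G]$-complex and $\alpha$ a frame of $M_{\mathbf C}$. Choose bases $a^i$ of $M^i_{\mathbf Q}$ and $a^i_p$ of $M^i\otimes\mathbf Z_p$, and write $a^i=\lambda^i_pa^i_p$. Define $[M,\alpha]=[\lambda,\Pi]$, where
$$\lambda_p=\prod_i\mathrm{Det}(\lambda_p^i)^{(-1)^i},\qquad a_\chi=\Pi(\chi)\alpha_\chi .$$
As in [CPT, §3], this class is independent of the bases, invariant under quasi-isomorphisms and multiplicative in exact sequences. It is unchanged when $\alpha$ is multiplied by an element of $\mathrm{Det}\,K_1(\mathbf Z[G])$. This includes the sign $(-1)^{\chi(1)}$ caused by reordering bases.

Tameness implies that $G$ acts freely on $X_{\mathbf Q}$, and that $R\Gamma(X,\mathcal E)$ is perfect for every coherent $G$-sheaf $\mathcal E$ ([C], [CEPT]). A triangulation of $Y(\mathbf C)$ gives $\mathbf Z[G]$-bases for the cochains of $X(\mathbf C)$. The period isomorphism and the Hodge filtration carry the resulting frame to Hodge cohomology. We call it the *Betti frame*.

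**Definition 2.1.** Let $\mathcal D=\bigoplus_{j=0}^dL\wedge^j\Omega^1_{X/\mathbf Z}[-j]$. Then $\mathfrak p=\mathfrak p(X)$ is the class of $R\Gamma(X,\mathcal D)$ with the Betti frame.

### 2.B. ε-constants

For a $G$-module $H$ put $H(\chi)=(H\otimes V_\chi)^G$. Cohomology $H^*$ is always taken as an alternating sum, and $F$ denotes geometric Frobenius.

For $\ell\ne p$, the virtual representation $V=H^*(X_{\overline{\mathbf Q}_p},\mathbf Q_\ell)$ of $G$ times the Weil group has a rational character independent of $\ell$ [S3]. Let $\varepsilon_{0,p}(\chi)=\varepsilon_0(V(\chi))$ be Deligne's constant [D1], for the standard additive character and Haar measure. For $Z\subset Y_p$ locally closed, put
$$\varepsilon(Z)(\chi)=\det\big(-F\mid H_c^*(X_Z\otimes\overline{\mathbf F}_p)(\chi)\big)^{-1}.$$
As in [CPT], we set $\varepsilon_p=\varepsilon_{0,p}\,\varepsilon(Y_p)$ and $\varepsilon_f=\prod_p\varepsilon_p$. If a Galois automorphism $\omega$ acts on $p$-power roots of unity by $a\in\mathbf Z_p^\times$, then
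$$\varepsilon_{0,p}(\chi)^\omega=\det V(\chi^\omega)(a)\cdot\varepsilon_{0,p}(\chi^\omega).\tag{1}$$
The functions $\varepsilon(Z)$ are Galois equivariant.

Let $\mathfrak b\subset Y$ be the branch locus. For a free action, compactly supported $\mathbf Z_q$-cohomology is perfect over $\mathbf Z_q[G]$. Hence
$$\varepsilon(Y_p-\mathfrak b_p)\in\mathrm{Det}(\mathbf Z_q[G]^\times)\qquad(q\neq p).\tag{2}$$
We put $\mathrm{AR}(X)=[\kappa,1]$, where $\kappa_q=\prod_{p\ne q}\varepsilon(\mathfrak b_p)$. This agrees with [CPT, 8.2]; see the remark after Proposition 5.1.

For a representative $(\lambda,\Pi)$ of $\mathfrak p$, put $\delta=\Pi/(\mu\varepsilon_f)$.

**Theorem 2.2** (Fröhlich, Taylor). *If $d=0$, then*
$$\tilde\delta\in\mathrm{Hom}_{\rm Gal}(R_G,\overline{\mathbf Q}^\times),\qquad \tilde\lambda\,\tilde\delta^{-1}\tilde\kappa^{-1}\in\mathrm{Det}(\widehat{\mathbf Z}[G]^\times).\tag{3}$$

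Here $\tilde\Pi$ is a global norm resolvent and $\tilde\Pi/\tilde\lambda_q$ is a local one. Up to determinants, $\tilde\varepsilon_f$ is the Galois Gauss sum and $\tilde\kappa$ is the non-ramified characteristic. Thus (3) is the comparison of resolvents with Gauss sums in [F] and [T1, Theorem 2].

### 2.C. A criterion for determinants

Fix $p$ and an embedding $\overline{\mathbf Q}\subset\overline{\mathbf Q}_p$, and normalise the valuation by $v(p)=1$. Call $\eta\in\mathrm{Hom}(R_G,\overline{\mathbf Q}_p^\times)$ *monomial* if it has the following property. For every subgroup $A\times Q$ of $G$, with $p\nmid|A|$ and $Q$ a $p$-group, and every irreducible character $\theta$ of $A$, there is $h\in Q$ such that
$$\eta(\mathrm{Ind}(\theta\otimes\rho))=\mathrm{Det}(h)(\rho)\quad\text{for all }\rho\in R_Q\text{ of degree zero}.$$

**Lemma 2.3.** *Let $\eta$ be monomial and Galois equivariant over $\mathbf Q_p$, with $\eta(1_G)$ a unit. Suppose that, for each cyclic subgroup $C$ of order prime to $p$, the number $v(\eta(\mathrm{Ind}_C^G\theta))$ is independent of $\theta\in\widehat C$. Then $\eta\in\mathrm{Det}(\mathbf Z_p[G]^\times)$.*

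*Proof.* By hypothesis, $v\circ\eta$ kills the characters induced from degree zero characters of cyclic subgroups. By Artin induction, all values of $\eta$ are units.

Let $E/\mathbf Q_p$ be generated by the $p$-th roots of unity and by those $|G|$-th roots of unity whose order is prime to $p$. Let $\Lambda$ be its ring of integers. Taylor's fixed point theorem [T2] says that, for tame $E$, the Galois equivariant elements of $\mathrm{Det}(\Lambda[G]^\times)$ lie in $\mathrm{Det}(\mathbf Z_p[G]^\times)$. So we may work over $\Lambda$.

The groups of determinants form a Frobenius module over the rings of $E$-characters [T2]. By Witt–Berman induction it suffices to treat $E$-elementary subgroups. Every cyclotomic extension of $E$ by $|G|$-th roots of unity has $p$-power degree, so these subgroups have the form $A\times Q$. Now
$$\Lambda[A\times Q]=\prod_\theta M_{\theta(1)}(\Lambda[Q]).$$
On the $\theta$-factor, $\eta\circ\mathrm{Ind}$ is the determinant of the unit $\eta(\mathrm{Ind}(\theta\otimes1))\,h$ of $\Lambda[Q]$. ∎

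### 2.D. Local constants

Let $K$ be a local field with uniformiser $\varpi$, residue cardinality $q$ a power of $p$, and wild inertia group $P$. Put $\mathbf B=\mathbf Z_{(p)}/\mathbf Z$. For $b\in\mathbf B$, let $\theta_b$ be the Teichmüller lift of the inertia character $\sigma\mapsto\sigma(\varpi^b)/\varpi^b$. For a representation $V$ of the Weil group, let $V_b$ be the $\theta_b$-part of $V^P$.

Let $\beta(b)$ be the average of $\langle p^ib\rangle-\frac12$ over a period of $i$, where $\langle\ \rangle$ is the fractional part. Then $\beta(b)+\beta(-b)$ is $-1$ for $b=0$, and is $0$ otherwise.

Suppose $V$ is tame and the additive character has conductor the maximal ideal. By [D1, 5.10], $\varepsilon_0(V)$ equals $\mathcal G(V)$ up to a factor depending only on $\dim V$. Here $\mathcal G(V)$ is the product of the Gauss sums $-\sum\theta^{-1}(x)\xi(\mathrm{Tr}\,x)$, one for each Frobenius orbit of inertia characters $\theta$ in $V$, and $\xi$ is the residual additive character. Stickelberger's theorem gives
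$$v(\mathcal G(V))/v(q)=\sum_b(\beta(b)+\tfrac12)\dim V_b.\tag{4}$$

Each non-trivial irreducible representation $M$ of $P$ extends to a representation $\tilde M$ of its stabiliser, with finite image [BH, 1.3]. Letting $M$ run over representatives of the conjugacy classes, we have
$$V=V^P\oplus\bigoplus_M\mathrm{Ind}(\tilde M\otimes U_M),\qquad U_M=\mathrm{Hom}_P(\tilde M,V).$$
By Deligne–Henniart [DH, 4.6], there is $\gamma_M$ in the stabiliser such that $\varepsilon_0(\tilde M\otimes U)=\det(\gamma_M\mid U)$ for all virtual tame $U$ of dimension zero. Since $\varepsilon_0$ is inductive in degree zero, we obtain the following.

**Lemma 2.4.** *(a) The number $v(\varepsilon_0(V))/v(q)-\sum_b\beta(b)\dim V_b$ is unchanged when $V$ is twisted by a tame character of finite order.*

*(b) If $K=\mathbf Q_p$ and the virtual representation $V$ restricts to zero on $P$, then for the standard additive character*
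$$\varepsilon_0(V)=\det(F\mid V^P)\ \mathcal G(V^P)\prod_M\det(\gamma_M\mid U_M),$$
*where $F$ corresponds to $p$ under reciprocity.*

## 3. Periods and zero-cycles

For $\Theta_p\in G_0(G,X_p)$, the class $R\Gamma(\Theta_p)\in K_0(\mathbf F_p[G])$ lifts to a virtual projective $\mathbf Z_p[G]$-module. Call its character $\pi_p$. The class of $R\Gamma(\sum_p\Theta_p)$ with the trivial frame is $[t,1]$, where
$$t_p(\chi)=p^{(\pi_p,\chi)}.$$
Projective modules over a $p$-group are free, so $t_p$ is monomial.

**Proposition 3.1.** *There are a zero-cycle $\sum n_iz_i$ representing the top Chern class of the tangent bundle of $Y_{\mathbf Q}$, and classes $\Theta_p$, almost all zero, such that*
$$[\mathcal D]=\sum n_i[\mathcal O_{Z_i}]+\sum_p\Theta_p\ \text{ in }G_0(G,X),\qquad \tilde{\mathfrak p}(X)=[\tilde t,1]\prod\tilde{\mathfrak p}(Z_i)^{n_i}.$$
*Here $Z_i$ is the normalisation of the closure in $X$ of the inverse image of $z_i$.*

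The action on $Z_i$ is tame, because $Z_i$ maps to $X$. The proof uses the stationary phase method (compare [L] and [BE]), applied to a complex due to Kontsevich [ESY].

*Proof. Step 1.* Let $\mathcal B$ be the quotient of $G_0(G,X)\times A_{\mathbf C}(\mathbf Z[G])$ by all pairs $(\sum\Theta_p,[t,1])$ and all pairs $(0,\mathfrak a)$ with $\tilde{\mathfrak a}=1$. We write $\mathcal B$ additively.

Let $\mathcal E$ be a graded coherent $G$-sheaf on $X_{\mathbf Q}$, with a frame $\alpha$ of its cohomology. An extension $\mathcal E'$ to $X$ gives an element
$$\langle\mathcal E,\alpha\rangle=([\mathcal E'],[R\Gamma\mathcal E',\alpha])\in\mathcal B .$$
Two extensions are linked by maps whose kernels and cokernels are supported on fibres, and exact sequences extend to $X$. So this element is well defined and additive in exact sequences. For sheaves on a $G$-scheme projective over $X_{\mathbf Q}$, we define it using higher direct images.

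Call two frames *equivalent* if their ratio is $c^{\chi(1)}\mathrm{Det}(x)(\chi)$, with $c\in\mathbf C^\times$ and $x\in K_1(\mathbf Z[G])$. Equivalent frames give the same element. Since $G$ acts freely, all the Euler characteristics below are multiples of the regular character. Thus rescaling the cohomology of a sheaf, for example by $2\pi i$, gives an equivalent frame.

For smooth $T$, let $\langle T\rangle$ be the element given by $\bigoplus\Omega_T^j[-j]$ and the Betti frame. We claim that, for smooth closed $G$-stable $T\subset X_{\mathbf Q}$ of dimension $n$, we have $\langle T\rangle=\sum n_i\langle Z_{i,\mathbf Q}\rangle$ for some cycle representing the top Chern class of $T/G$. The case $T=X_{\mathbf Q}$ is the proposition. We argue by induction on $n$, the case $n=0$ being trivial.

Pull back a Lefschetz pencil on $T/G$ defined over $\mathbf Q$. We obtain the blow-up $T'$ of $T$ along the base locus $B$, and an invariant map $f:T'\to\mathbf P^1$. We may assume that the fibre $H$ at infinity is smooth. Let $R$ be the finite scheme of critical points, which are non-degenerate.

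The blow-up formula holds compatibly for Hodge sheaves and integral cohomology, so $\langle T'\rangle=\langle T\rangle+\langle B\rangle$. We shall prove that
$$\langle T'\rangle-2\langle H\rangle=(-1)^n\langle R\rangle.\tag{5}$$
The top Chern classes of the quotients satisfy the same two relations in $CH_0(T/G)$. For the second, note that $R$ is the zero scheme of the section $df$ of $\Omega^1_{T'}(2H)$. So (5) completes the induction.

*Step 2.* Put $U=T'-H$ and $x=1/f$. Let $\Omega_f^j$ be the sheaf which equals $\Omega^j$ on $U$, and equals $x\Omega^j+\frac{dx}x\wedge\Omega^{j-1}$ near $H$. For $s\in\mathbf C$, consider the analytic complex
$$K_s=(\Omega_f^\bullet,\ d+s\,df\wedge).$$
On $U$ it resolves $\mathbf Ce^{-sf}$. Near $H$, the Poincaré lemma in the remaining variables reduces it to the map
$$\sum_{k\ge1}a_kx^k\longmapsto\sum_{k\ge0}(ka_k-sa_{k+1})x^k\,\frac{dx}x .$$
Given a convergent form $\omega=\sum c_kx^k\,dx/x$, the equations $ka_k-sa_{k+1}=c_k$ for $k\ge1$ have the unique convergent solution
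$$a_k=\sum_{j\ge0}s^jc_{k+j}\frac{(k-1)!}{(k+j)!}.$$
The equation for $k=0$ then says that $\sum s^jc_j/j!=\mathrm{Res}(e^{sf}\omega)$ vanishes.

Hence $\mathcal H^0(K_s)$ is the extension by zero of $\mathbf C_U$, the residue identifies $\mathcal H^1(K_s)$ with $\mathbf C_H$, and the other cohomology sheaves vanish. The same computation holds with $s$ as a holomorphic parameter.

The cellular frames of $R\Gamma_c(U)$ and $R\Gamma(H)$ now give a frame of $R\Gamma(K_s)$. Filtering $K_s$ by degree turns it into a frame $\alpha_s$ of the fixed complex $\bigoplus R\Gamma(\Omega_f^j)[-j]$. This frame is holomorphic in $s\in\mathbf C$.

The complex $K_0$ is an extension of $\Omega_H^\bullet[-1]$ by $\ker(\Omega_{T'}^\bullet\to\Omega_H^\bullet)$. So $\langle\Omega_f^\bullet,\alpha_0\rangle$ is the left side of (5).

The Koszul complex $(\Omega_f^\bullet,df\wedge)$ is defined over $\mathbf Q$ and resolves $\Omega^n|_R[-n]$. Choose an invariant generator $\omega_R$ of $\Omega^n|_R$. The Betti frame of $R$ then gives a frame $\alpha_\infty$, and $\langle\Omega_f^\bullet,\alpha_\infty\rangle$ is the right side of (5). It remains to show that $\alpha_0$ and $\alpha_\infty$ are equivalent.

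*Step 3.* Choose a direction $e^{i\vartheta}$ such that the half-lines in that direction from distinct critical values are disjoint. Over them choose oriented Lefschetz thimbles $\Delta_z$, for $z\in R(\mathbf C)$, permuted by $G$. Let $s\neq0$ lie in the sector $\mathrm{Re}(se^{i\vartheta})\le-|s|/2$.

Consider chains in $U$ which may run into $H$ in the chosen direction. The corresponding complex of sheaves of integral cochains has two cohomology sheaves. One is $\mathbf Z_U$ extended by zero. The other is $\mathbf Z_H$, dual to the Hankel loop around $H$. Integration of $e^{sf}\omega$ maps the Dolbeault resolution of $K_s$ to the complexification of this complex. On cohomology sheaves it induces the isomorphisms of Step 2, the second multiplied by $\pm2\pi i$.

By Lefschetz theory, the homology of these chains is free on the thimbles. So the frame dual to the thimbles is equivalent to $\alpha_s$, by a factor independent of $s$ in the sector.

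Put $u=1/s$. The hypercohomology of $(\Omega_f^\bullet[u],u\,d+df\wedge)$ is computed by Dolbeault forms polynomial in $u$. At $u=0$ it is concentrated in degree $n$, and evaluating the $(n,0)$-component on $R$ identifies it with $\Omega^n|_R$. Near $u=0$ it is therefore free. It has a basis of cocycles $\omega_z(u)$, permuted by $G$, with
$$\omega_z(0)^{n,0}(z')=\delta_{zz'}\,\omega_R(z).$$
The frame given by this basis tends to $\alpha_\infty$ as $u\to0$.

Multiplication by $s^j$ on $\Omega_f^j$ identifies this complex with $K_s$, and changes frames by a power of $s^{\chi(1)}$. Laplace's method gives, uniformly as $s\to\infty$ in the sector,
$$\int_{\Delta_{z'}}e^{sf}\sum_js^j\,\omega_z(u)^{j,n-j}=c_{z'}\,e^{sf(z')}s^{n/2}\,(\delta_{zz'}+o(1)).$$
The non-zero constant $c_{z'}$ and the value $f(z')$ depend only on the $G$-orbit of $z'$. Taking $\det_\chi$, we find
$$(\alpha_s/\alpha_\infty)(\chi)=c(s)^{\chi(1)}\,\mathrm{Det}(y)(\chi)\,(1+o(1)),$$
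where $y\in K_1(\mathbf Z[G])$ depends only on the sector.

Finitely many sectors cover $\mathbf C^\times$. For $\chi$ of degree zero, the left side is thus a bounded entire function of $s$. It is therefore constant, equal to $\mathrm{Det}(y)(\chi)$. Setting $s=0$ shows that $\alpha_0$ and $\alpha_\infty$ are equivalent. ∎

We shall combine this with Saito's determinant formula [S2, Theorem 1]. For any cycle representing the top Chern class and any $\chi$ of degree zero, it gives an equality of Galois characters
$$\det H^*(X_{\overline{\mathbf Q}})(\chi)=\prod_i\det H^0(Z_{i,\overline{\mathbf Q}})(\chi)^{n_i}.\tag{6}$$

## 4. Slopes of Frobenius

Fix $p$ and identify $\overline{\mathbf Q}_\ell$ with $\overline{\mathbf Q}_p$. Let $\mathcal O$ be the strict henselisation of the integers of a $p$-adic field, with residue field $k$. In this section, schemes are quasi-projective and carry an automorphism $h$ of finite order, whose prime-to-$p$ part is $g$. Subschemes are $h$-stable.

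For $Z$ over $k$, put $L(Z)=\mathrm{Tr}(h\mid H^*_c(Z))$. Suppose that $h$ commutes with a Frobenius over $\mathbf F_q$ on a virtual space $H$, with generalised eigenspaces $H_a$. Put
$$s(h,H)=\sum_a\frac{v(a)}{v(q)}\,\mathrm{Tr}(h\mid H_a),\qquad s(h,Z)=s(h,H_c^*(Z)).$$
These numbers are unchanged when $\mathbf F_q$ is enlarged.

### 4.A. A local invariant

Let $\mathcal L_b$ be the Kummer sheaf on $\mathbf G_m$ with monodromy $\theta_b$, and let $\mathcal J_r$ be the unipotent Jordan block of rank $r$. For a function $f$ on an $\mathcal O$-scheme $T$, let $i$ and $j$ be the inclusions of $\{f=0\}$ and $\{f\ne0\}$. Put
$$\Psi_{f,b}\,\mathcal K=\varinjlim_r\ i^*Rj_*\big(j^*\mathcal K\otimes f^*(\mathcal L_{-b}\otimes\mathcal J_r)\big).$$
This commutes with proper direct images. If $f$ is a uniformiser of a base trait, it is the $\theta_b$-part of the tame nearby cycles.

Let $U\subset T$ and $Z\subset T_k$ be locally closed. A *gauge* for $(Z,U)$ is an $h$-invariant function $f$, defined near $Z$, which vanishes on $Z$ and is invertible on $U$. Writing $1_U$ for the constant sheaf on $U$ extended by zero, put
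$$\Phi_Z(U)=-\sum_b\beta(b)\,\mathrm{Tr}\big(h\mid H_c^*(Z,\Psi_{f,b}1_U)\big).$$

For a root of unity $\zeta\neq1$ of order prime to $p$, let $\phi(\zeta)$ be the average of $1/(1-\zeta^{-p^i})$ over a period of $i$. Put $\phi(1)=\frac12$. An elementary summation shows that, for every $m\geq 1$ with $\zeta^m=1$,
$$-\sum_{b\in\mathbf B,\ mb=0}\beta(b)\,\zeta^{-mb}=\phi(\zeta).\tag{7}$$
In exponents we use lifts of $b$ to $\mathbf Z_{(p)}$.

The Deligne–Lusztig formula [DL, 3.2] says that $L(Z)=L(Z^g)$. Let $\mathcal M$ be a rank one sheaf attached to an $h$-equivariant torsor under a cyclic group of order prime to $p$. Applying the formula on the torsor to all $h\sigma$, with $\sigma$ in that group, gives
$$\mathrm{Tr}(h\mid H_c^*(Z,\mathcal M))=\sum_\nu\nu\cdot L(\{z\in Z^g: g\text{ acts on }\mathcal M_z\text{ by }\nu\}).\tag{8}$$

Call a normal crossings divisor *$h$-strict* if its components are regular and each is equal to, or disjoint from, each of its translates.

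**Lemma 4.1.** *Let $T$ be regular, let $D=\sum D_j$ be $h$-strict with strata $D_J^\circ$, and let $U=T-D$. Let $f$ be a gauge for $(Z,U)$, of order $m_j$ along $D_j$.*

*(a) Let $\mathcal M$ be a sheaf as in (8) on $U$, extended by zero, and put $\mathcal M_b=\mathcal M\otimes f^*\mathcal L_{-b}$. Then $\Psi_{f,b}\mathcal M$ vanishes on $Z\cap D_J^\circ$ unless, for all $j\in J$, we have $m_j>0$ and $\mathcal M_b$ extends across $D_j$. In that case*
$$R^r\Psi_{f,b}\mathcal M=\mathcal M_b\otimes\wedge^r\big(\overline{\mathbf Q}_\ell(-1)^{|J|-1}\big).$$

*(b) We have $\Phi_Z(U)=\sum_\zeta\phi(\zeta)L(Z_\zeta)$. Here $Z_\zeta$ is the set of points of $Z^g$ lying on exactly one $D_j$, at which $g$ acts on the conormal line of $D_j$ by $\zeta$.*

*Proof.* Part (a) is the usual calculation of tame nearby cycles. By Gabber's purity theorem [Fu], the stalks are computed by the cohomology of the tame local fundamental group, and extension by zero along one component commutes with direct image along the others.

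If $h$ preserves a stratum, it fixes each $j\in J$ and so acts trivially on the exterior powers. Thus strata with $|J|\ge2$ contribute nothing to traces.

Take $\mathcal M$ constant. At a fixed point write $f=u\prod x_j^{m_j}$, where $u$ is a unit and $g$ has eigenvalue $\zeta_j$ on $x_j$. Since $f^b$ is invariant, $g$ acts on $u^b$, and hence on the stalk of $\mathcal M_b$, by
$$\prod_j\zeta_j^{-m_jb}.\tag{9}$$
Now (b) follows from (8) and (7). ∎

**Lemma 4.2.** *For arbitrary $(Z,U)$ with a gauge, $\Phi_Z(U)$ is a finite sum and is independent of the gauge. It vanishes if $Z^g$ is empty.*

*Proof.* The expression is additive in $U$, and components moved by $h$ contribute zero. We use induction on $\dim U$, and may assume that $U$ is integral and dense in $T$.

De Jong's equivariant theorem [dJ, 5.13, 5.15] gives a Galois alteration $a:T'\to T$, with group $\Gamma\twoheadrightarrow\langle h\rangle$. Here $T'$ is regular, and $a^{-1}(T-U)$ lies in a $\Gamma$-strict normal crossings divisor $D$. Over a dense open subset of $U$, the constant sheaf is the part of $Ra_*\overline{\mathbf Q}_\ell$ fixed by $\ker(\Gamma\to\langle h\rangle)$.

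Up to terms of smaller dimension, $\Phi_Z(U)$ is therefore the average of $\Phi_{a^{-1}Z}(T'-D)$ over the lifts $h'$ of $h$. The formula in 4.1(b) does not involve the gauge. Fixed points of the prime-to-$p$ part of $h'$ lie over fixed points of $g$. The assertions follow. ∎

By additivity in $Z$, we can now define $\Phi_Z(U)$ whenever $Z$ has a partition into pieces admitting gauges. This holds if $Z$ lies in a locally principal closed subscheme disjoint from $U$: take the product of the conjugates of a local equation.

### 4.B. The special fibre

**Proposition 4.3.** *Let $T$ be projective over $k$ and let $D\subset T$ be locally principal. If $g$ has no fixed point on $U=T-D$, then $s(h,U)=\Phi_D(U)$.*

*Proof.* By additivity and noetherian induction, it suffices to prove $s(h,U_0)=\Phi_D(U_0)$ for one non-empty open $U_0\subset U$. Components moved by $h$ contribute zero to both sides, so we may take $U_0$ integral.

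Since $g$ acts non-trivially on the function field, after shrinking $U_0$ there is a unit $t$ with $h^*t=\zeta t$. Here $\zeta$ has order $n>1$ prime to $p$. Put $f=t^n:U_0\to\mathbf G_m$, and let $\mathcal K_\nu$ be the $\nu$-eigenspace of $h$ on $Rf_!\overline{\mathbf Q}_\ell$. The function $t$ trivialises $f^*\mathcal L_{1/n}$, so $\mathcal K_\nu\otimes\mathcal L_{1/n}\cong\mathcal K_{\nu\zeta^{\pm1}}$, with a fixed sign.

For a complex $\mathcal K$ on $\mathbf G_m$, with local monodromy representations $\mathcal K(0)$ and $\mathcal K(\infty)$, put
$$c(\mathcal K)=s(1,H_c^*(\mathbf G_m,\mathcal K))+\sum_b\beta(b)\big(\dim\mathcal K(0)_b+\dim\mathcal K(\infty)_b\big).$$
Laumon's product formula [L, 3.2.1.1] expresses $\det(-F\mid H_c^*)^{-1}$ as the product of the local constants and a factor depending only on the rank. Twisting by $\mathcal L_{1/n}$ changes the constants at points of $\mathbf G_m$ by roots of unity. By Lemma 2.4(a) at $0$ and $\infty$, it does not change $c(\mathcal K)$.

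Hence $c(\mathcal K_{\nu\zeta})=c(\mathcal K_\nu)$, and so $\sum_\nu\nu\,c(\mathcal K_\nu)=0$. Let $T'\subset T\times\mathbf P^1$ be the closure of the graph of $t$. By proper base change, this identity says that $s(h,U_0)=\Phi_{Z_1}(U_0)$, where $Z_1=t^{-1}\{0,\infty\}\subset T'$.

Let $Z_2\subset T'$ be the inverse image of $D$. Both $Z_1$ and $Z_2$ contain all the fixed points of $g$ on $T'$. Lemma 4.2 gives
$$\Phi_{Z_1}(U_0)=\Phi_{Z_1\cap Z_2}(U_0)=\Phi_{Z_2}(U_0)=\Phi_D(U_0).\qquad∎$$

### 4.C. The generic fibre

**Proposition 4.4.** *Let $T$ be projective over a $p$-adic field $K$, and suppose that $g$ has no fixed point on $T$. Then, for all $\sigma$ in the wild inertia group $P$,*
$$\mathrm{Tr}(h\sigma\mid H^*(T_{\overline K}))=0,\qquad s(h\sigma,H^*(T_{\overline K}))=0.$$

*Proof.* Choose a finite Galois extension $K'/K$ whose wild inertia acts trivially on the cohomology. Regard $T\otimes_KK'$ as a scheme over the fixed field of $\sigma$ in $K'$, with the automorphism given by $h$ and $\sigma$. The wild inertia invariants of its cohomology are $H^*(T_{\overline K})$, and this automorphism acts on them as $h\sigma$. It therefore suffices to show, for all $T$ and $K$, that $\mathrm{Tr}(h\mid H)=s(h,H)=0$ for $H=H^*(T_{\overline K})^P$.

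Use alterations and induction on dimension as in Lemma 4.2, the terms of smaller dimension now being closed subschemes. We may then assume that $T$ has a regular projective model with $h$-strict special fibre $\sum m_jD_j$.

Apply Lemma 4.1(a) to the uniformiser $\varpi$. Let $\mathcal M_b$ denote the extension of $\varpi^*\mathcal L_{-b}$ where it exists, and zero elsewhere. A Tate twist by $-r$ adds $r$ to slopes. The sum $\sum_r(-1)^rr\binom{|J|-1}{r}$ is $-1$ for $|J|=2$, and is $0$ otherwise. Thus
$$\mathrm{Tr}(h\mid H)=\sum_iL(\tilde D_i^\circ),\qquad s(h,H)=\sum_is(h,\tilde D_i^\circ)-\sum_{i<j}\sum_b\mathrm{Tr}\big(h\mid H_c^*(D_{ij}^\circ,\mathcal M_b)\big).\tag{10}$$
Only $h$-stable components occur here, and $\tilde D_i^\circ\to D_i^\circ$ is the Kummer torsor with direct image $\bigoplus_b\mathcal M_b$.

At a fixed point of $g$ on $D_i^\circ$, the conormal eigenvalue is not $1$. Otherwise the fixed scheme, which is regular, would be transverse to $D_i$ and would meet the generic fibre. So $g$ has no fixed point on $\tilde D_i^\circ$, and the trace in (10) vanishes.

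Apply Proposition 4.3 to the normalisation of $D_i$ in $\tilde D_i^\circ$, and push forward to $D_i$. By Lemma 4.1(a) for the sheaves $\mathcal M_b$ on $D_i^\circ$, only the strata $D_{ij}^\circ$ contribute to $s(h,\tilde D_i^\circ)$.

Let $n$ be the order of $h$. Along $D_{ij}^\circ$ use the gauge $(\prod_{r<n}h^{r*}x_j)^{m_j}$, which has order $nm_j$. Let $Z\subset D_{ij}^\circ$ be the fixed locus with conormal eigenvalues $\zeta_i,\zeta_j$. By (8) and the rule (9), the contribution of $Z$ to $s(h,\tilde D_i^\circ)$ is
$$-L(Z)\sum_{b,c}\beta(c)\,\zeta_i^{-m_ib}\zeta_j^{-m_j(b+nc)},$$
summed over $b,c\in\mathbf B$ with $m_ib=m_j(b+nc)=0$.

The substitution $(b,c)\mapsto(b+nc,-c)$ shows that the contribution of $Z$ to $s(h,\tilde D_j^\circ)$ is the same sum with $\beta(-c)$ in place of $\beta(c)$. When the two are added, only $c=0$ survives. The total is
$$L(Z)\sum_b\zeta_i^{-m_ib}\zeta_j^{-m_jb}.$$
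By (8) and (9), this cancels the contribution of $Z$ to the last sum in (10). ∎

## 5. Local ε-constants

We return to $X$, fix $p$, and put $V=H^*(X_{\overline{\mathbf Q}_p})$.

### 5.A. Determinants

**Proposition 5.1.** *(a) If $\chi(1)=0$, then $V(\chi)$ restricts to zero on $P$.*

*(b) The function $\varepsilon_{0,p}$ is monomial, and so is $\varepsilon(Z)$ for each closed $Z\subset Y_p$.*

*Proof.* We use Guignard's twist formula [Gu, Theorem 1.6]. For a constructible complex $\mathcal K$ on a proper scheme over a finite field, it provides a zero-cycle $\sum a_xx$ with the following property. For every virtual local system $\mathcal F$ of rank zero, $H^*(\mathcal K\otimes\mathcal F)$ has dimension zero and Frobenius determinant $\prod_x\det(F_x\mid\mathcal F)^{a_x}$.

Let $A\times Q$, $\theta$ and $\rho$ be as in 2.C, and put $Y'=X_{\mathbf Z_p}/(A\times Q)$. By tameness, $X_{\mathbf Z_p}/A\to Y'$ is an étale $Q$-torsor. So $\rho$ defines a virtual local system $\mathcal F_\rho$ of rank zero on all of $Y'$. If $\mathcal F_\theta$ is the sheaf defined by $\theta$, then
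$$V(\mathrm{Ind}(\theta\otimes\rho))=H^*(Y'_k,\ R\Psi\mathcal F_\theta\otimes\mathcal F_\rho).$$

Apply the twist formula to the isotypic parts of $R\Psi\mathcal F_\theta$ for $P$, and to the $\theta_b$-parts of its $P$-invariants. It shows that this representation restricts to zero on $P$, and that its factor $\mathcal G$ in Lemma 2.4(b) is $1$.

An element of positive degree in the stabiliser of $M$ descends $\mathrm{Hom}_P(\tilde M,R\Psi\mathcal F_\theta)$ to a finite field. Its determinant on $U_M$ is therefore $\mathrm{Det}(h)(\rho)$, for some $h\in Q$ independent of $\rho$. Such elements generate the stabiliser, and the argument applies also to trivial $M$. So $\varepsilon_{0,p}$ is monomial. For $\varepsilon(Z)$, apply the twist formula to $\mathcal F_\theta$ on the inverse image of $Z$.

Part (a) says that $\mathrm{Tr}(h\sigma\mid V)=0$ for $1\ne h\in G$ and $\sigma\in P$. If $h$ has $p$-power order, this was just shown, with $Q=\langle h\rangle$ and $A=1$. Otherwise it follows from Proposition 4.4. ∎

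**Remark.** The definition of $\mathrm{AR}(X)$ in [CPT, 8.2] has the additional factor $\varepsilon(\mathfrak b_p)|\varepsilon(\mathfrak b_p)|_p$ at $p$. This factor is monomial, Galois equivariant and unit valued. By Lemma 2.3 it does not change the class.

**Proposition 5.2.** *For each prime $q\ne p$, there is a finite unramified extension $\Lambda$ of $\mathbf Z_q$ with $\tilde\varepsilon_{0,p}\in\mathrm{Det}(\Lambda[G]^\times)$.*

*Proof.* The complex $N=R\Gamma(X_{\overline{\mathbf Q}_p},\Lambda)$ is perfect over $\Lambda[G]$. In the derived category, $P$ acts on it through a finite $p$-group. Take $\Lambda$ large enough to split this group and to contain the $p$-th roots of unity. Then each $\mathrm{Hom}_P(M,N)$ is perfect. An automorphism of a perfect complex gives an element of $\mathrm{Det}(\Lambda[G]^\times)$, so it suffices to realise each factor of Lemma 2.4(b) by such an automorphism.

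This is clear for $F$. The operator $\tilde M(\gamma_M)$ is a scalar multiple of an automorphism of a $\Lambda$-form of $M$. The scalar is irrelevant in degree zero, by Proposition 5.1(a). This deals with $\gamma_M$.

For $\mathcal G$, let $n$ be prime to $p$. Let $\mathcal A$ be the Artin–Schreier sheaf of $\xi$, and consider $H^1_c(\mathbf G_m,[n]^*\mathcal A)$ over the group ring $\Lambda[\boldsymbol\mu_n]$. The complex $R\Gamma_c$ is perfect over this ring. Modulo each maximal ideal, its cohomology is one-dimensional and lies in degree one. So $H_c^1$ is free of rank one.

Frobenius acts semilinearly and multiplies a generator by a unit $\Gamma$. By the trace formula, for each Frobenius orbit of characters $\theta$, the product $\prod\theta(\Gamma)$ is the corresponding Gauss sum, after inverting $\boldsymbol\mu_n$ if necessary.

Choose $n$ so that all eigenvalues of a generator $\sigma$ of tame inertia on the cohomology of $N^P$ are $n$-th roots of unity, both rationally and modulo $q$. Write $\Gamma$ as a polynomial in $\sigma$. It defines an endomorphism of $N^P$ which is invertible modulo $q$, and hence invertible. Its determinant on $V(\chi)^P$ is $\mathcal G(V(\chi)^P)$. ∎

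### 5.B. Valuations

Let $C\subset G$ be cyclic of order prime to $p$, let $1\neq g\in C$, and let $\mathcal O$ be the strict henselisation of $\mathbf Z_p$. The fixed scheme of $g$ on $X_{\mathcal O}$ is regular and supported on $X_k$, so it is smooth over $k$.

Localise the equivariant Grothendieck groups at the kernel of evaluation at $g$. Thomason's concentration theorem [Th, 2.1] identifies the localisations of both $G_0(C,X_k)$ and $G_0(C,X_{\mathcal O})$ with that of the fixed scheme. So the Brauer trace of $g$ on cohomology extends to a functional $\mathcal T_g$ on $G_0(C,X_{\mathcal O})$. It is compatible with finite direct images.

**Theorem 5.3.** *We have*
$$\sum_{\theta\in\widehat C}\theta(g)\,v\big(\varepsilon_p(\mathrm{Ind}_C^G\theta)\big)=-\mathcal T_g(\mathcal D).$$

*Proof.* Let $\Sigma$ run over the components of the fixed scheme. Write $e(\Sigma)$ for the Euler characteristic, and $\zeta_r$ for the eigenvalues of $g$ on the conormal bundle $\mathcal N$ of $\Sigma$ in $X_{\mathcal O}$. We show that both sides are the negative of
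$$\sum_\Sigma e(\Sigma)\Big(\frac{\dim\Sigma}2+\sum_r\frac1{1-\zeta_r}\Big).\tag{11}$$

On $\Sigma$, the cotangent complex has class $\mathcal E-1$, where $\mathcal E=\Omega^1_\Sigma+\mathcal N$ has rank $d+1$. If $x_0,\dots,x_d$ are the K-theoretic roots of $\mathcal E$, then
$$[\mathcal D]|_\Sigma=\sum_j(-1)^j(d+1-j)\wedge^j\mathcal E=\sum_r\prod_{r'\ne r}(1-x_{r'}).$$
By the Lefschetz formula [Th, 3.5], we must divide by $\lambda_{-1}\mathcal N$ and take the Euler characteristic on $\Sigma$. Each root of $\mathcal N$ contributes $e(\Sigma)/(1-\zeta_r)$, by Riemann–Roch. The remaining roots together contribute
$$\sum_j(-1)^j(\dim\Sigma-j)\,\chi(\Sigma,\Omega^j_\Sigma)=\tfrac12\,e(\Sigma)\dim\Sigma,$$
by Serre duality. So $\mathcal T_g(\mathcal D)$ equals (11).

For the left side, apply Lemma 2.4(b) to $V(\mathrm{Ind}(\theta-1))$. By Proposition 4.4, the sum of the slopes on each of its $P$-isotypic parts is zero. So all factors other than $\mathcal G$ are units.

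Use the notation of Section 4 with $h=g^{-1}$, and write $X_\eta$ for the generic fibre of $X_{\mathcal O}$. By (4), the left side of the theorem equals
$$\sum_b\beta(b)\,\mathrm{Tr}(h\mid V_b)-s(h,X_k)=-\Phi_{X_k}(X_\eta)-s(h,X_k).$$

Blow up the fixed scheme $X^g$, and let $E$ be the exceptional divisor. Lemma 4.2 gives $\Phi_{X_k}(X_\eta)=\Phi_E(X_\eta)$. Proposition 4.3 gives $s(h,X_k-X^g)=\Phi_E(X_k-X^g)$. Adding, we obtain
$$\Phi_{X_k}(X_\eta)+s(h,X_k)=\Phi_E(X_{\mathcal O}-X^g)+s(1,X^g).$$

The blow-up and the divisor $E$ are regular, so Lemma 4.1(b) applies whatever the singularities of $X_k$. The fixed locus in $E$ consists of the projective bundles of the eigenbundles of $\mathcal N$. Hence
$$\Phi_E(X_{\mathcal O}-X^g)=\sum_\Sigma e(\Sigma)\sum_r\phi(\zeta_r^{-1}).$$
Frobenius permutes the components and raises the eigenvalues to the $p$-th power, so the averaging in $\phi$ may be omitted. Finally, $s(1,\Sigma)=\frac12e(\Sigma)\dim\Sigma$ by Poincaré duality. The total is (11). ∎

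## 6. Differentials

### 6.A. Characters of degree zero

**Theorem 6.1.** *The assertions (3) hold for every $d$.*

*Proof.* Take the cycle of Proposition 3.1, and put
$$\rho_p=\tilde\varepsilon_p(X)\prod_i\tilde\varepsilon_p(Z_i)^{-n_i},\qquad\rho=\prod_p\rho_p .$$
Define $\rho_{0,p}$ in the same way from $\varepsilon_{0,p}$. By (1) and (6), these functions are Galois equivariant. The assertions (3) do not depend on the representative of $\tilde{\mathfrak p}$. By Proposition 3.1 we may take
$$\tilde\delta=\rho^{-1}\prod_i\tilde\delta(Z_i)^{n_i},\qquad \tilde\lambda\tilde\delta^{-1}=\tilde t\rho\prod_i\big(\tilde\lambda\tilde\delta^{-1}\big)(Z_i)^{n_i}.$$
Theorem 2.2 for the $Z_i$ shows that $\tilde\delta$ is Galois equivariant. In view of Theorem 2.2 and (2), it remains to prove
$$\rho_{0,p}\in\mathrm{Det}(\mathbf Z_q[G]^\times)\quad(q\ne p),\qquad\tilde t_p\rho_p\in\mathrm{Det}(\mathbf Z_p[G]^\times).$$

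The first statement follows from Proposition 5.2 and Taylor's fixed point theorem.

The function $\tilde t_p\rho_p$ is monomial by Proposition 5.1. For $C$ and $g$ as in 5.B, we have $\sum_\theta\theta(g)v(t_p(\mathrm{Ind}\,\theta))=\pi_p(g)=\mathcal T_g(\Theta_p)$. Theorem 5.3, applied to $X$ and to each $Z_i$, now gives
$$\sum_\theta\theta(g)\,v\big(\tilde t_p\rho_p(\mathrm{Ind}\,\theta)\big)=\mathcal T_g\Big(\Theta_p-[\mathcal D]+\sum n_i[\mathcal O_{Z_i}]\Big)=0.$$
This holds for all $g\ne1$ in $C$, so the valuations are independent of $\theta$. Lemma 2.3 completes the proof. ∎

### 6.B. Arbitrary characters

Fix $p$, put $H=H^*(X_{\overline{\mathbf F}_p})$, and define
$$a_p(\chi)=\dim V(\chi)+\mathrm{Sw}\,V(\chi)-\dim H(\chi).$$

**Lemma 6.2.** *We have $\varepsilon_p(\chi)\varepsilon_p(\bar\chi)=\det V(\chi)(-1)\cdot p^{(d+1)a_p(\chi)}$.*

*Proof.* Put $r=\dim V(\chi)_0$. Poincaré duality gives $V(\bar\chi)=V(\chi)^\vee(-d)$. The duality and twisting formulas of [D1, §5] then give
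$$\varepsilon_{0,p}(\chi)\varepsilon_{0,p}(\bar\chi)=\det V(\chi)(-1)\cdot p^{(d+1)(\dim+\mathrm{Sw})V(\chi)-r}.$$
By purity, the cohomology of $X_{\mathcal O}$ with supports in $X_k$ has class $H^\vee(-d-1)$. On the $\chi$-part of the cohomology of $X_\eta$, the operator $-F$ has determinant $p^{-r}$. The localisation sequence therefore gives
$$\det(-F\mid H(\chi))\det(-F\mid H(\bar\chi))=p^{(d+1)\dim H(\chi)-r}.$$
Divide the two equalities. ∎

**Lemma 6.3.** *The restriction of $\varepsilon$ to $R_G^s$ is rational valued and Galois invariant. For $\psi\in R_G^s$, the number $\delta(\psi)$ is real and has the sign of $\varepsilon(\psi)$.*

*Proof.* Let $H^\pm$ be the eigenspaces of complex conjugation $F_\infty$ on real Betti cohomology, and put $m=\dim H^-(\psi)$. The period map identifies real de Rham cohomology with $H^+\oplus iH^-$. Determinants from $K_1(\mathbf R[G])$ are positive on $R_G^s$. Hence $\Pi(\psi)\in i^m\mathbf R_{>0}$.

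Let $h^{jk}$ be the Hodge numbers of the $\psi$-part. They are even, as are the dimensions of the eigenspaces of $F_\infty$ in type $(j,j)$, because they are multiplicities of $\psi$ in real representations. By [D2, 5.3], $\varepsilon_\infty(\psi)=i^E$, where
$$E=\sum_{j<k}(k-j+1)h^{jk}+\sum_j\dim H^{jj}(\psi)^{F_\infty=(-1)^{j+1}}.$$
Evenness allows us to ignore signs modulo $4$. Thus
$$E-m\equiv\sum_{j,k}(-1)^{j+k}j\,h^{jk}=de\,\psi(1)/2\pmod 4,$$
where the equality follows from freeness of the action and Serre duality. So $\varepsilon_\infty(\psi)$ is the sign of $\Pi(\psi)/\mu(\psi)$, and it is Galois invariant.

By (6), $\det V(\psi)=\det V(1_G)^{\psi(1)}$. This is unramified, by Poincaré duality and because $\psi(1)$ is even. So $\varepsilon_p$ is Galois equivariant on $R_G^s$, by (1). By Lemma 6.2 it remains to show that $a_p(\psi)$ is even.

Its first two terms are multiples of $\psi(1)$, by Proposition 5.1(a). For the third, stratify $X_k$ by inertia groups. The group $N_G(I)/I$ acts freely on the stratum with inertia group $I$, and with stabilisers of order prime to $p$ on its closure. By Deligne's theorem on tame covers [I], the cohomology of the stratum is a multiple of the regular representation of $N_G(I)/I$. So $H$ is an integral combination of the $\mathrm{Ind}_I^G1$, and $\psi$ has even multiplicity in each of these. ∎

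**Theorem 6.4.** *We have $\mathfrak p=\mathrm{AR}(X)\cdot[w,w\mu\varepsilon_f]$.*

*Proof.* Choose the representative so that $\lambda(1_G)\in\widehat{\mathbf Z}^\times$, and put $c=\delta(1_G)$. The idele $\kappa(1_G)$ is also a unit. So Theorem 6.1 gives
$$\mathfrak p=[\tilde\delta\kappa,\ \tilde\delta\,c^{\deg}\mu\varepsilon_f],\tag{12}$$
where $c^{\deg}(\chi)=c^{\chi(1)}$. We claim that $c=\pm1$.

By Poincaré duality, $\det H^*(Y_{\overline{\mathbf Q}})$ is $\mathbf Q_\ell(-de/2)$ twisted by a character $\nu$ of order at most two, which is independent of $\ell$. Complex conjugation multiplies $\Pi(1_G)/\mu(1_G)$ by $\det(F_\infty)(-1)^{de/2}=\nu(F_\infty)$. By (1), it multiplies $\varepsilon_f(1_G)$ by $\prod_p\nu_p(-1)$. The two signs agree by reciprocity, so $c$ is real.

Let $\Pi_X$ be the determinant of the period map of $X$ with respect to the integral structures, forgetting $G$. Put $N=\prod_pp^{a_p(\mathrm{reg})}$, where $\mathrm{reg}$ is the regular character. Evaluating (12) at $\mathrm{reg}$ and using Lemma 6.2, we get
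$$|\Pi_X|^2=|c|^{2|G|}(2\pi)^{de|G|}N^{d+1}.$$

Bloch's conductor formula [BP] states that $a_p(\mathrm{reg})=(-1)^d\deg c^{X_p}_{d+1}(\Omega^1_{X/\mathbf Z})$. By a theorem of Saito ([S4, Corollary 4.9]; see [FM, §3]), the cone of
$$L\wedge^j\Omega^1_{X/\mathbf Z}\to R\mathcal Hom(L\wedge^{d-j}\Omega^1_{X/\mathbf Z},\omega_{X/\mathbf Z})$$
then has multiplicative Euler characteristic $N^{(-1)^j}$. Take the alternating product over $0\le j\le d$, and compare Grothendieck duality with integral Poincaré duality. Their trace maps differ by $(2\pi i)^d$, so
$$|\Pi_X|^2=(2\pi)^{de|G|}N^{d+1}.$$
This proves the claim.

Hence $\delta$ is Galois equivariant and $\mathfrak p=[\delta\kappa,\delta\mu\varepsilon_f]$. By Lemma 6.3, $w\delta$ is Galois equivariant and positive on $R_G^s$. It therefore lies in $\mathrm{Det}(\mathbf Q[G]^\times)$, and dividing both coordinates by it gives the theorem. ∎

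**Corollary 6.5.** *Let $X'$ be a second such $G$-scheme, with $\mathfrak p(X')\mathrm{AR}(X')^{-1}=\mathfrak p(X)\mathrm{AR}(X)^{-1}$. Then $w'=w$, and $\varepsilon_f'=\varepsilon_f\cdot\mathrm{Det}(\pm g)$ for some $g\in G$.*

*Proof.* Put $u=\mu'\varepsilon'_f/(\mu\varepsilon_f)$. By Theorem 6.4, $ww'u\in\mathrm{Det}(\mathbf Q[G]^\times)$ and $u\in\mathrm{Det}(\widehat{\mathbf Z}[G]^\times)$. So $u$ is Galois equivariant and its values are algebraic units. Since $\pi$ is transcendental, $\mu'=\mu$.

By (1) and Lemma 6.2, each $|u(\chi)|^2$ is rational, and hence is $1$. So the values of $u$ are roots of unity.

By [CNT] (see [CPT, (9)]), a rational valued function on $R_G^s$ which is everywhere locally a determinant is trivial. Thus $u=1$ on $R_G^s$, and so $w=w'$. Now $u$ lies in
$$\mathrm{Det}(\mathbf Q[G]^\times)\cap\mathrm{Det}(\widehat{\mathbf Z}[G]^\times)=\mathrm{Det}\,K_1(\mathbf Z[G]).$$
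By Wall's theorem [O, 7.4], the torsion subgroup of this group is $\mathrm{Det}(\pm G)$. ∎

### 6.C. Quillen metrics

Choose a Kähler metric on $X(\mathbf C)$ invariant under $G$ and complex conjugation. We use the $L^2$-product $(2\pi)^{-d}\int_{Y(\mathbf C)}a\wedge *\bar a'$. This is the normalisation used in [CPT, 7.6 and 7.8]: integration is over the quotient, and Serre duality is an isometry. The class $\mathfrak d$ is represented by $\lambda$ together with the Quillen norms of the frame $a_\chi$, the fixed frame of $\mathbf C[G]$ being taken orthonormal.

**Theorem 6.6.** *We have $\mathfrak d=\mathrm{AR}(X)\cdot[w,|\varepsilon|]$. In the notation of [CPT, §4], the class $\mathfrak d^s\cdot\mathrm{AR}^s(X)^{-1}$ is rational, and*
$$\theta\big(\mathfrak d^s\cdot\mathrm{AR}^s(X)^{-1}\big)(\psi)=\varepsilon(\psi)^{-1}\qquad(\psi\in R_G^s).$$

*Proof.* Each isotypic part of the cohomology is the cohomology of a unitary local system on $Y(\mathbf C)$. By Ray–Singer [RS, 3.1], the alternating sum of the analytic torsions of the $\Omega^j$ with these coefficients vanishes. So the Quillen metric on the total determinant is the $L^2$-metric.

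The manifold $Y(\mathbf C)$ is oriented and of even dimension. By Milnor's duality theorem [M], its Reidemeister torsion with respect to orthonormal harmonic bases has absolute value one. Allowing for the factor $(2\pi)^{-d}$, the Betti frame has norm $|\mu(\chi)|^{-1}$.

Thus $\mathfrak d=[\lambda,|\Pi/\mu|]$. In other words, $\mathfrak d$ is obtained from $\mathfrak p$ by taking absolute values, with this normalisation. Since $|\varepsilon_\infty|=1$, the first assertion follows from Theorem 6.4.

On $R_G^s$, the function $w$ is the sign of $\delta$, and hence of $\varepsilon$. By Lemma 6.3, $|\varepsilon|$ is positive, rational and Galois invariant there. Dividing both coordinates by it gives $[\varepsilon^{-1},1]$. ∎

Forgetting the archimedean coordinate shows that the de Rham class in $\mathrm{Cl}(\mathbf Z[G])$ is represented by $w\kappa$. Thus it is determined by root numbers and the branch locus, as in [CEPT] and [CPT1], with no fibral hypotheses.

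### 6.D. Wild actions

**Proposition 6.7.** *There are Galois extensions $N,N'$ of $\mathbf Q$, with quaternion group $G$ of order $8$, with the following properties. The rings $\mathcal O_N$ and $\mathcal O_{N'}$ are isometric $\mathbf Z[G]$-modules for the Hecke forms. The functions $\varepsilon(\mathfrak b_p)$ agree for all $p$. The irreducible symplectic character $\psi$ has opposite ε-constants for the two fields.*

*Proof.* Let $K=\mathbf Q(\sqrt2,\sqrt3)$ and $\eta=(1+\sqrt3)/\sqrt2$, and put
$$u=\tfrac12(2+\sqrt2)(3+\sqrt3)=\sqrt3\,(1+\sqrt2)\,\eta .$$
Take the classical quaternion fields $N=K(\sqrt u)$ and $N'=K(i\sqrt u)$, and identify their groups with $\mathrm{Gal}(N(i)/\mathbf Q(i))$.

The unit $\eta$ is a root of $x^4-4x^2+1$. So $2$ is totally ramified in $K$, with uniformiser $\eta-1$. Since $\sqrt2$ and $\sqrt3-1$ have valuation $2$, both $u-1$ and $-u-1$ are uniformisers there. Also $u$ is a uniformiser above $3$ and a unit elsewhere. Hence $\mathcal O_N=\mathcal O_K[\sqrt u]$ and $\mathcal O_{N'}=\mathcal O_K[i\sqrt u]$.

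The map $a+b\sqrt u\mapsto a+bi\sqrt u$ is a $G$-isometry. The abelian characters factor through $\mathrm{Gal}(K/\mathbf Q)$, and $\psi$ has no inertia invariants at $2$ or $3$. So the functions $\varepsilon(\mathfrak b_p)$ agree.

The discriminant of $K$ is $2^83^2$, and both fields have discriminant $2^{24}3^6$. So $\psi$ has conductor $2^83^2$ in both cases. The two Galois representations differ by the twist by the character of $\mathbf Q(i)$. Since $\sqrt3\in K$, this is also the twist by the character of $\mathbf Q(\sqrt{-3})$.

At each finite prime, one of these two characters is unramified, and the conductor exponent is even. So the finite local constants agree. At infinity, $N$ is real and $N'$ is complex, and the constants are $1$ and $-1$. ∎

Thus no invariant of the metrised de Rham complex and the constants of the branch locus can determine the symplectic ε-constants of all wild actions.

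## References

[AB] A. Agboola, D. Burns, *On twisted forms and relative algebraic K-theory*, arXiv:math/0403200.

[BB] W. Bley, D. Burns, *Equivariant epsilon constants, discriminants and étale cohomology*, Proc. London Math. Soc. 87 (2003).

[BBH] W. Bley, D. Burns, C. Hahn, *On refined metric and hermitian structures in arithmetic, I*, arXiv:1806.02235.

[BE] S. Bloch, H. Esnault, *Gauß–Manin determinant connections and periods for irregular connections*, GAFA, Special Volume (2000).

[BH] C. Bushnell, G. Henniart, *To an effective local Langlands correspondence*, Mem. AMS 231 (2014).

[BP] D. Beraldo, M. Pippi, *Categorification of the localized intersection product and Bloch conductor formula*, arXiv:2511.10527.

[C] T. Chinburg, *Galois structure of de Rham cohomology of tame covers of schemes*, Ann. of Math. 139 (1994).

[CEPT] T. Chinburg, B. Erez, G. Pappas, M. J. Taylor, *ε-constants and the Galois structure of de Rham cohomology*, Ann. of Math. 146 (1997).

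[CNT] Ph. Cassou-Noguès, M. J. Taylor, *Local root numbers and Hermitian-Galois module structure of rings of integers*, Math. Ann. 263 (1983).

[CPT] T. Chinburg, G. Pappas, M. J. Taylor, *ε-constants and equivariant Arakelov–Euler characteristics*, Ann. Sci. ÉNS 35 (2002). Numbering follows arXiv:math/0006095.

[CPT1] T. Chinburg, G. Pappas, M. J. Taylor, *ε-constants and the Galois structure of de Rham cohomology II*, J. reine angew. Math. 519 (2000).

[CPT2] T. Chinburg, G. Pappas, M. J. Taylor, *ε-constants and Arakelov Euler characteristics*, arXiv:math/0006088.

[D1] P. Deligne, *Les constantes des équations fonctionnelles des fonctions L*, Lecture Notes in Math. 349 (1973).

[D2] P. Deligne, *Valeurs de fonctions L et périodes d'intégrales*, Proc. Sympos. Pure Math. 33 (1979).

[DH] P. Deligne, G. Henniart, *Sur la variation, par torsion, des constantes locales d'équations fonctionnelles de fonctions L*, Invent. Math. 64 (1981).

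[DL] P. Deligne, G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).

[dJ] A. J. de Jong, *Families of curves and alterations*, Ann. Inst. Fourier 47 (1997).

[ESY] H. Esnault, C. Sabbah, J.-D. Yu, *$E_1$-degeneration of the irregular Hodge filtration*, J. reine angew. Math. 729 (2017).

[F] A. Fröhlich, *Galois module structure of algebraic integers*, Springer, 1983.

[FM] M. Flach, B. Morin, *Compatibility of special value conjectures with the functional equation of Zeta functions*, arXiv:2005.04829.

[Fu] K. Fujiwara, *A proof of the absolute purity conjecture (after Gabber)*, Adv. Stud. Pure Math. 36 (2002).

[Gu] Q. Guignard, *Geometric local ε-factors in higher dimensions*, arXiv:1908.05888.

[I] L. Illusie, *Théorie de Brauer et caractéristique d'Euler–Poincaré*, Astérisque 82–83 (1981).

[KS] K. Kato, T. Saito, *On the conductor formula of Bloch*, Publ. Math. IHÉS 100 (2004).

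[L] G. Laumon, *Transformation de Fourier, constantes d'équations fonctionnelles et conjecture de Weil*, Publ. Math. IHÉS 65 (1987).

[M] J. Milnor, *A duality theorem for Reidemeister torsion*, Ann. of Math. 76 (1962).

[O] R. Oliver, *Whitehead groups of finite groups*, Cambridge, 1988.

[RS] D. Ray, I. Singer, *Analytic torsion for complex manifolds*, Ann. of Math. 98 (1973).

[S1] T. Saito, *ε-factor of a tamely ramified sheaf on a variety*, Invent. Math. 113 (1993).

[S2] T. Saito, *Jacobi sum Hecke characters, de Rham discriminant, and the determinant of ℓ-adic cohomologies*, J. Algebraic Geom. 3 (1994).

[S3] T. Saito, *Weight spectral sequences and independence of ℓ*, J. Inst. Math. Jussieu 2 (2003).

[S4] T. Saito, *Parity in Bloch's conductor formula in even dimension*, J. Théor. Nombres Bordeaux 16 (2004).

[ST] T. Saito, T. Terasoma, *Determinant of period integrals*, J. Amer. Math. Soc. 10 (1997).

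[T1] M. J. Taylor, *On Fröhlich's conjecture for rings of integers of tame extensions*, Invent. Math. 63 (1981).

[T2] M. J. Taylor, *Classgroups of group rings*, Cambridge, 1984.

[Th] R. Thomason, *Une formule de Lefschetz en K-théorie équivariante algébrique*, Duke Math. J. 68 (1992).

[V] I. Vidal, *Théorie de Brauer et conducteur de Swan*, J. Algebraic Geom. 13 (2004).
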